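\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Finding an Unknown Acyclic Orientation\\ with $n^2/4+n/2$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $c(G)$ denote the worst-case number of edge queries
needed to identify a hidden acyclic orientation of $G$. Pikhurko
[\emph{Combinatorics, Probability and Computing}, \textbf{19} (2010) 121--131]
used random sampling and the triangle removal lemma to show that
$c(G)\le(1/4+o(1))\,n^2$ whenever $G$ has $n$ vertices.

We give a short inductive proof of this theorem which uses no probability and
no outside results. It yields the stronger bound $c(G)\le (n+1)^2/4-1$ for
every $n\ge1$.
\end{abstract}

\section{Introduction}

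Two players, \emph{Algy} (he) and \emph{Strategist} (she), play the
\emph{acyclic orientation game} on a graph $G$ that both of them know. Algy
queries edges one at a time, and Strategist answers each query by giving the
edge a direction, never creating a directed cycle. They stop once only one
acyclic orientation of $G$ agrees with the answers. We write $c(G)$ for the
least number of queries within which Algy can force the game to stop.

On the complete graph this is the problem of sorting by comparisons, and
$c(K_n)=(1+o(1))\,n\log_2n$; see Ford and Johnson~\cite{FJ}. General graphs
were studied by Aigner, Triesch, and Tuza~\cite{ATT} and random graphs by Alon
and Tuza~\cite{AT}. The game also appears under the name of sorting with
forbidden comparisons. For a graph of order $n$ with $q$ non-adjacent pairs and
independence number $\alpha$, Banerjee and Richards~\cite{BR} proved that
$c(G)=O((q+n)\log n)$, and Manas~\cite{Manas} proved that
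$c(G)=O(\alpha n\log n)$. If the hidden orientation is promised to have a
directed Hamiltonian path, as in the model of Huang, Kannan, and
Khanna~\cite{HKK}, then a randomized algorithm of Daliri and Mackey~\cite{DM}
finds it with $O(n\log n)$ queries in expectation.

In general, however, quadratically many queries are necessary. On a balanced
complete bipartite graph, Strategist can direct every edge from the first part
to the second. Then no answer follows from the others, so all $\floor{n^2/4}$
edges must be queried. Aigner, Triesch, and Tuza~\cite{ATT} asked whether this
example is asymptotically the worst one, and Pikhurko~\cite{P} showed that it
is.

\begin{theorem}[Pikhurko~\cite{P}]\label{th:P}
For each $\varepsilon>0$ there exists $n_0$ such that all graphs $G$ with
$n\ge n_0$ vertices satisfy $c(G)\le(1/4+\varepsilon)\,n^2$.
\end{theorem}

In the proof in~\cite{P}, Algy first queries a random set of edges. A union
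bound over all vertex orderings shows that the edges left undetermined span few
triangles. Their number is then estimated by the triangle removal lemma of
Ruzsa and Szemer\'edi~\cite{RS} together with Mantel's theorem~\cite{Mantel}.
As reported in~\cite[Section~3]{P}, Jiang noticed that an inequality of Moon
and Moser~\cite{MM} can replace the removal lemma, which gives
$c(G)\le n^2/4+2n^{7/4}(\ln n)^{1/4}$ for large $n$. This variant is the
simplest earlier proof, and the best earlier bound, that we are aware of.

Here we dispense with both the sampling and the counting of triangles. An
explicit strategy gives an error term that is linear in $n$.

\begin{theorem}\label{th:main}
Every graph $G$ with $n\ge1$ vertices satisfies
\[
 c(G)\le\frac{(n+1)^2}{4}-1.
\]
\end{theorem}

The right-hand side is less than $n^2/4+n/2$, so Theorem~\ref{th:P} follows
with $n_0=\lceil 1/(2\varepsilon)\rceil$.

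The proof combines two classical ideas. The first is the textbook inductive
proof of Mantel's theorem, in which one deletes two vertices and charges at
most one edge to each of the others. The second is the folklore way of finding
the two smallest entries of a list: compare each new entry with the current
second smallest, and go on to the current smallest only if necessary. We use
such a scan to choose the two vertices to be deleted. A vertex may then cost
two queries instead of one, but each time this happens Algy lengthens a chain
of vertices whose order he knows. If he keeps this chain for the next step of
the induction, the extra query is paid back.

\section{Notation}

Graphs are finite and simple, and $xy$ stands for the unordered pair $\{x,y\}$.

At any moment of the game, we write $u\prec v$ if the edges oriented so far
contain a directed path from $u$ to a different vertex $v$. We then say that
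$u$ is \emph{below} $v$ and that $v$ is \emph{above} $u$. As the answers are
acyclic, $\prec$ is a strict partial order on $V(G)$. Once a relation
$u\prec v$ holds, it holds for the rest of the game. A \emph{chain} is a
possibly empty set of pairwise comparable vertices; they need not be adjacent
in $G$.

An edge is \emph{open} if its ends are incomparable. The direction of any other
edge is forced by acyclicity, so the game is over when no open edge remains. If
our strategy tells Algy to query an edge that is not open, he skips that query,
since he already knows the answer.

\section{An Upper Bound on $c(G)$ for Order-$n$ Graphs}

We deduce Theorem~\ref{th:main} from a statement about an arbitrary position of
the game, in which every vertex of a known chain saves one query.

\begin{lemma}\label{lm:chain}
Suppose that, at some moment of the game, $C\subseteq W\subseteq V(G)$ are sets
such that $C$ is a chain and every open edge has both ends in $W$. Then Algy
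can finish the game with at most
\[
 \frac{(|W|+1)^2}{4}-|C|
\]
further queries.
\end{lemma}

\begin{proof}
Put $m=|W|$ and $j=|C|$. We use induction on $m$. The bound is non-negative
because $j\le m\le(m+1)^2/4$. So we are done if there is no open edge, and in
particular if $m\le1$.

Suppose that there is an open edge. If $j\le1$, then Algy queries this edge and
replaces $C$ by the set of its two ends. This costs one query and lowers the
bound by at least one. Hence we may assume that $j\ge2$.

Algy now makes two steps, during which $C$ may grow. The letters $x$ and $y$,
with $x\prec y$, always denote the two lowest elements of the \emph{current}
chain $C$, while $j$ remains its initial size.

\medskip\noindent\textbf{Step 1.}
As long as $W\setminus C$ contains a common neighbour $z$ of $x$ and $y$ that
he has not yet examined, Algy \emph{examines} it by querying $yz$.
\begin{itemize}
\item If $y\prec z$, he leaves $z$ outside $C$.
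\item If $z\prec y$, he also queries $xz$ and adds $z$ to $C$.
\end{itemize}
In the second case $C$ remains a chain, since $z$ is comparable with $x$ and is
below all the other elements. Its two lowest elements are now $z$ and the
old~$x$, in some order, and both are below the old~$y$. Thus $y$ only moves
down. Consequently, every examined vertex that was left outside $C$ stays above
the current~$y$.

\medskip\noindent\textbf{Step 2.}
When Step~1 is over, Algy queries all open edges incident to $x$ or $y$.

Let $z$ be the other end of such an edge. Then $z\in W\setminus C$, because $C$
is a chain. Also, $z$ was not examined, for otherwise $x\prec y\prec z$. Since
Step~1 is over, $z$ is adjacent to only one of $x$ and $y$. So Step~2 takes at
most one query for each unexamined vertex of $W\setminus C$.

\medskip
Let $k$ be the number of vertices added to $C$ in Step~1. Of the $m-j$ vertices
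of $W$ that were initially outside $C$, these $k$ account for at most two
queries each and the others for at most one each. Thus the two steps take at
most $m-j+k$ queries.

Now every open edge lies inside the set $W\setminus\{x,y\}$, which has $m-2$
elements and contains the chain $C\setminus\{x,y\}$ of size $j+k-2$. By the
induction hypothesis, Algy can finish with a total of at most
\[
 (m-j+k)+\frac{(m-1)^2}{4}-(j+k-2)
 =\frac{(m+1)^2}{4}-2j+2
 \le\frac{(m+1)^2}{4}-j
\]
queries, where the last inequality uses $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lm:chain} before the first query, with $W=V(G)$ and with $C$
consisting of any one vertex.
\end{proof}

\noindent\textbf{Remark.}
For each $n\ge3$, Pikhurko~\cite[Section~3]{P} constructed a graph of order $n$
with $c(G)\ge\floor{n^2/4}+1$. Rounding down the bound of
Theorem~\ref{th:main}, we get
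\[
 1\le\max_{|V(G)|=n}c(G)-\left\lfloor\frac{n^2}{4}\right\rfloor
 \le\left\lfloor\frac{n-1}{2}\right\rfloor
 \qquad\text{for all } n\ge3.
\]
Aigner, Triesch, and Tuza~\cite{ATT} asked whether the middle expression is
bounded by an absolute constant. Our argument leaves this question open.

\medskip\noindent\textbf{Remark.}
The strategy above clearly runs in polynomial time, but it is highly adaptive.
The strategy in~\cite{P} has an additional feature, not required by
Theorem~\ref{th:P}: all its queries are made in two rounds. We do not know
whether a linear error term can be achieved with a bounded number of rounds.

\end{document}
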